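# A telescoping proof of Krylov's theorem on parabolic equations with Morrey lower-order coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov proved the $W^{1,2}_p$-solvability of parabolic equations whose leading coefficients have small mean oscillation in $x$ and whose lower-order coefficients lie in Morrey classes. We give a short proof of the full theorem. Both lower-order terms, for every $p\in(1,\infty)$, are controlled by a single lemma. Its proof consists of one application of the Hardy–Littlewood theorem, a telescoping sum, and a geometric series.

## 1. The theorem

Let $d\ge2$ and $n=d+2$. Points of $\mathbb R^{d+1}$ are written $z=(t,x)$, and $D$ is the gradient in $x$. A *cylinder of radius $r$* is a set
$$C_r(t,x)=[t,t+r^2)\times B_r(x).$$
We write $C_r=C_r(0)$, $(g)_E$ for the average of $g$ over $E$, and $\|\cdot\|_p$ for the norm of $L_p(\mathbb R^{d+1})$.

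Let $\Omega$ be $\mathbb R^d$ or a bounded $C^{1,1}$ domain. Let $-\infty\le T<S\le\infty$ and $U=(T,S)\times\Omega$. The space $W^{1,2}_p(U)$ consists of the functions $u$ with $u,Du,D^2u,\partial_tu\in L_p(U)$. Its subspace $\mathring W^{1,2}_p(U)$ consists of those that vanish on the lateral boundary and, if $S<\infty$, at $t=S$. For $\lambda>0$ put
$$F_\lambda u=|\partial_tu|+|D^2u|+\sqrt\lambda\,|Du|+\lambda|u|.$$

Fix $1<p<q<\infty$, $\delta\in(0,1]$ and $\rho_0,\rho_a,\bar b,\bar c\in(0,\infty)$. Let $a,b,c$ be Borel functions on $\mathbb R^{d+1}$, where $a$ is a symmetric matrix with eigenvalues in $[\delta,\delta^{-1}]$, $b$ is $\mathbb R^d$-valued, and $c$ is real-valued. The hypotheses involve small constants $\theta,\check b,\check c$.

**(A)** For every cylinder $C=C_r(t_0,x_0)$ with $r\le\rho_a$,
$$\frac1{|C|}\int_C\big|a(t,x)-(a(t,\cdot))_{B_r(x_0)}\big|\,dx\,dt\le\theta .$$

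**(B)** For both $(w,\beta,\bar w,\check w)=(|b|,1,\bar b,\check b)$ and $(w,\beta,\bar w,\check w)=(|c|,2,\bar c,\check c)$:

- (i) if $p>n/\beta$, then $\|w\|_{L_p(C)}\le\bar w$ for all cylinders $C$ of radius $\rho_0$;
- (ii) if $p=n/\beta$, then $\|w\|_{L_q(C)}\le\bar w$ for all cylinders $C$ of radius $\rho_0$;
- (iii) if $p<n/\beta$, then $(w^q)_C^{1/q}\le\check w\,r^{-\beta}$ for all cylinders $C$ of radius $r\le\rho_0$.

**Theorem 1** (Krylov [K1, Theorem 2.4]). *There are constants*

- $\theta=\theta(d,\delta,p)>0$,
- $\check b,\check c\in(0,1]$, *depending only on* $d,\delta,p,q,\rho_a,\Omega$,
- $\check\lambda_0=\check\lambda_0(d,\delta,p,q,\rho_a,\rho_0,\bar b,\bar c,\Omega)>0$

*such that the following holds under* (A) *and* (B). *For every $\lambda\ge\check\lambda_0$ and $f\in L_p(U)$ there is a unique $u\in\mathring W^{1,2}_p(U)$ with*
$$\partial_tu+a^{ij}D_{ij}u+b^iD_iu-(c+\lambda)u=f .\tag{1}$$
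*Moreover,*
$$\|F_\lambda u\|_{L_p(U)}\le N\|f\|_{L_p(U)},\qquad N=N(d,\delta,p,\rho_a,\Omega).\tag{2}$$
*The constant $\check\lambda_0$ depends on $\bar b$ only if $p\ge n$, and on $\bar c$ only if $p\ge n/2$.*

## 2. Earlier proofs and what is new

The case $b=c=0$ is due to Dong and Kim [DK]. Krylov quotes it, and so do we. The work in Theorem 1 lies in estimating $b^iD_iu$ and $cu$ in $L_p$.

In the elliptic setting such estimates go back to Fefferman and Phong [F], Adams [A], and Chiarenza and Frasca [CF]. Parabolic versions are in [K2] and [K1]. The proof in [K1] has four parts.

1. Kernel estimates bound the sharp function of a parabolic potential by a fractional maximal function. The Fefferman–Stein theorem then gives a Muckenhoupt–Wheeden inequality (Lemma 3.6 to Corollary 3.11 there).
2. Duality, the maximal theorem and an absorption argument give the parabolic Adams inequality (Theorem 3.1).
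3. This is localized by averaging over translated cutoffs, interpolation, local extensions and a partition of unity (Theorem 3.12 to Remark 3.15).
4. Cases (i) and (ii) are treated separately by embedding and interpolation theorems (Theorem 3.16).

Krylov's later short proof of Adams's elliptic inequality [K3] follows parts 1 and 2. The Chiarenza–Frasca argument needs an $A_1$ majorant of the weight and the boundedness of the maximal operator on Morrey spaces. The dyadic arguments of Sawyer and Wheeden [SW] and Pérez [P] use duality and Calderón–Zygmund stopping cubes.

**What is new** is the proof of Lemma 2 below. It bounds the weighted potential *pointwise* by $H^{1/p}$, where $H$ is an explicit series whose integral telescopes. It needs no duality, sharp function, Muckenhoupt weights or stopping cubes.

The lemma involves only radii $r\le\rho$ and covers (i), (ii) and (iii) together. The choice $\rho=\lambda^{-1/2}$ produces exactly the norm in (2). Thus the passage from $b=c=0$ to Theorem 1 also needs no partition of unity, interpolation inequality or Sobolev embedding.

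The individual devices are classical. Summing against the increments of an increasing adapted sequence is familiar from martingale theory [G]. Splitting a potential at a scale that depends on the point is Hedberg's idea [H], recently used for related trace inequalities in [HKST].

### Quoted results

Besides the heat-kernel formula and the density of $C_0^\infty$ in $W^{1,2}_p(\mathbb R^{d+1})$, we use three results. None involves Morrey spaces or unbounded coefficients.

**Maximal theorem** [S2, Chapter I, §3]. Let $MF(z)$ be the supremum of $(|F|)_C$ over all cylinders $C\ni z$. Then $\|MF\|_p\le N(d,p)\|F\|_p$.

**Extension theorem** [S1, Chapter VI, Theorem 5]. A bounded Lipschitz domain $\Omega$ has a linear extension operator that is bounded from $W^k_p(\Omega)$ to $W^k_p(\mathbb R^d)$ for $k=0,1,2$ simultaneously.

**The case $b=c=0$** [DK, Theorems 2 and 6]. Put $\mathcal L_0=\partial_t+a^{ij}D_{ij}$. There are $\theta(d,\delta,p)>0$ and positive $\lambda_0,N_0$, depending only on $d,\delta,p,\rho_a,\Omega$, with the following property. Under (A), for $\lambda\ge\lambda_0$, the map $\mathcal L_0-\lambda:\mathring W^{1,2}_p(U)\to L_p(U)$ is a bijection, and its inverse $R_\lambda$ satisfies
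$$\|F_\lambda(R_\lambda f)\|_{L_p(U)}\le N_0\|f\|_{L_p(U)}.\tag{3}$$

After reversal of time, [DK] states this for $S=\infty$. If $S<\infty$, extend $f$ by zero. The solution vanishes for $t>S$ by uniqueness in $(S,\infty)\times\Omega$, which gives existence and (3) in $U$. Uniqueness in $U$ follows by extending solutions by zero.

## 3. The main lemma

Given $\rho,\beta>0$ and $F\ge0$, set $r_j=2^{-j}\rho$ and
$$I_\beta F(z)=\sum_{j\ge0}r_j^\beta\,(F)_{C_{r_j}(z)} .$$

**Lemma 2.** *Let $0<\alpha\le\beta$ and $1<p\le m<\infty$, and assume that $\alpha<\beta$ or $p<m$. Let $K>0$, and let $w:\mathbb R^{d+1}\to[0,\infty)$ be a Borel function with*
$$(w^m)_C^{1/m}\le Kr^{-\alpha}\quad\text{for all cylinders $C$ of radius } r\le\rho.\tag{4}$$
*Then for every nonnegative $F\in L_p(\mathbb R^{d+1})$,*
$$\|wI_\beta F\|_p\le NK\rho^{\beta-\alpha}\|F\|_p,\qquad N=N(d,p,m,\alpha,\beta).$$

*Proof.* For $j\ge0$, tile $\mathbb R^{d+1}$ by the standard grid of translates of $[0,r_j^2)\times[0,r_j/d)^d$, and call the tiles *$j$-boxes*. Each grid refines the preceding one. Let $Q_j(z)$ be the $j$-box containing $z$, and put
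$$g_j(z)=\inf_{Q_j(z)}MF,\qquad g_{-1}=0,\qquad \sigma_j(z)=r_j^\alpha w(z)/K .$$
The functions $g_j$ are finite and constant on $j$-boxes, and $g_{j-1}\le g_j\le MF$. The functions $\sigma_j$ decrease in $j$.

For $z=(t,x)$, the cylinder $C_{2r_j}(t-r_j^2,x)$ contains both $C_{r_j}(z)$ and $Q_j(z)$. Hence
$$(F)_{C_{r_j}(z)}\le2^ng_j(z).\tag{5}$$

Define
$$H=\sum_{i\ge0}(1+\sigma_i^m)\,(g_i^p-g_{i-1}^p).$$
An $i$-box $Q$ lies in a cylinder of radius $r_i$, whose measure is $N(d)|Q|$. So (4) gives $(1+\sigma_i^m)_Q\le N(d)$. The factor $g_i^p-g_{i-1}^p$ is a nonnegative constant on $Q$. Integrating box by box and telescoping, we get
$$\int H\,dz\le N\int\sum_{i\ge0}(g_i^p-g_{i-1}^p)\,dz\le N\int(MF)^p\,dz\le N\|F\|_p^p.\tag{6}$$
Since $\sigma_i\ge\sigma_j$ for $i\le j$, we also have, for every $j$,
$$H\ge(1+\sigma_j^m)\sum_{i=0}^j(g_i^p-g_{i-1}^p)=(1+\sigma_j^m)\,g_j^p.\tag{7}$$

By (5) and (7), at every point where $w>0$,
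$$wI_\beta F\le2^nK\sum_{j\ge0}r_j^{\beta-\alpha}\sigma_jg_j
\le2^nK\rho^{\beta-\alpha}H^{1/p}\sum_{j\ge0}2^{-j(\beta-\alpha)}\min\big(\sigma_j,\sigma_j^{1-m/p}\big).$$

The last sum is bounded by a constant. If $\alpha<\beta$, this holds because each minimum is at most $1$. If $p<m$, use $\sigma_{j+1}=2^{-\alpha}\sigma_j$: the terms with $\sigma_j\le1$ sum to at most $(1-2^{-\alpha})^{-1}$, and the others to at most $(1-2^{-\alpha(m/p-1)})^{-1}$.

Thus $wI_\beta F\le NK\rho^{\beta-\alpha}H^{1/p}$, and (6) finishes the proof. $\square$

**Corollary 3.** *Under the assumptions of Lemma 2, let $\beta\in\{1,2\}$ and $\lambda=\rho^{-2}$. Then for all $u\in W^{1,2}_p(\mathbb R^{d+1})$,*
$$\|w\,D^{2-\beta}u\|_p\le NK\rho^{\beta-\alpha}\|F_\lambda u\|_p,$$
*where $D^0u=u$ and $N=N(d,p,m,\alpha,\beta)$.*

*Proof.* By density and Fatou's lemma we may assume $u\in C_0^\infty$. By Lemma 2 it is enough to prove
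$$|D^{2-\beta}u|\le N(d)\,I_\beta(F_\lambda u),\tag{8}$$
and by translation it is enough to do so at the origin.

Fix $\eta\in C_0^\infty((-1,1)\times B_1)$ equal to $1$ near the origin. Put
$$v(s,y)=\eta(s/\rho^2,y/\rho)\,u(s,y),\qquad h=\partial_sv+\Delta v.$$
For $s>0$ the product rule gives $|h|\le N1_{C_\rho}F_\lambda u$. With $\Gamma(s,y)=(4\pi s)^{-d/2}e^{-|y|^2/(4s)}$ we have
$$v(0,x)=-\int_0^\infty\!\!\int_{\mathbb R^d}\Gamma(s,y-x)h(s,y)\,dy\,ds,
\qquad|D^{2-\beta}\Gamma(s,y)|\le N\max(\sqrt s,|y|)^{\beta-n}.$$
On $C_{r_j}\setminus C_{r_{j+1}}$ the maximum lies between $r_j/2$ and $r_j$. Therefore
$$|D^{2-\beta}u(0)|=|D^{2-\beta}v(0)|\le N\sum_{j\ge0}r_j^{\beta-n}\int_{C_{r_j}}F_\lambda u\,dz .$$
Since $|C_r|=|C_1|r^n$, this is (8). $\square$

## 4. Proof of Theorem 1

Take $\theta,\lambda_0,N_0$ from the case $b=c=0$. Let $\lambda\ge\max(1,\lambda_0,\rho_0^{-2})$ and $\rho=\lambda^{-1/2}$, so that $\rho\le\rho_0$.

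By (B), each of the pairs $(w,\beta)=(|b|,1)$ and $(|c|,2)$ satisfies the assumptions of Lemma 2 with the following parameters.

| Case | $m$ | $\alpha$ | $K$ | Strict inequality |
|---|---|---|---|---|
| (i) | $p$ | $n/p$ | $\lvert C_1\rvert^{-1/p}\,\bar w$ | $\alpha<\beta$ |
| (ii) | $q$ | $n/q$ | $\lvert C_1\rvert^{-1/q}\,\bar w$ | $\alpha<\beta$ |
| (iii) | $q$ | $\beta$ | $\check w$ | $p<m$ |

In the first two rows we used only $C_r(z)\subset C_{\rho_0}(z)$ for $r\le\rho_0$. Let $\varepsilon_b$ and $\varepsilon_c$ be the values of $K\rho^{\beta-\alpha}$ for the two pairs. In case (iii) this value equals $\check w$. In cases (i) and (ii) it tends to $0$ as $\lambda\to\infty$.

Let $u\in\mathring W^{1,2}_p(U)$. Extend it by zero to $t\ge S$ if $S<\infty$, then evenly across $t=T$ if $T>-\infty$. If $\Omega\ne\mathbb R^d$, apply the extension operator in $x$ for each $t$. That operator commutes with $\partial_t$, because it is linear and bounded on $L_p$. Since $\lambda\ge1$, the resulting function $\tilde u\in W^{1,2}_p(\mathbb R^{d+1})$ satisfies
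$$\|F_\lambda\tilde u\|_p\le N(d,p,\Omega)\,\|F_\lambda u\|_{L_p(U)}.$$

Put $\mathcal Bu=b^iD_iu-cu$. Corollary 3, applied to $\tilde u$ for each pair, gives
$$\|\mathcal Bu\|_{L_p(U)}\le N_1(\varepsilon_b+\varepsilon_c)\,\|F_\lambda u\|_{L_p(U)},\qquad N_1=N_1(d,p,q,\Omega).\tag{9}$$

Set
$$\check b=\check c=\min\{1,(4N_0N_1)^{-1}\}.$$
Choose $\check\lambda_0\ge\max(1,\lambda_0,\rho_0^{-2})$ so large that $\varepsilon_b,\varepsilon_c\le(4N_0N_1)^{-1}$ for all $\lambda\ge\check\lambda_0$. By the table, these constants have the dependence stated in the theorem.

For $\lambda\ge\check\lambda_0$, (3) and (9) show that $\mathcal BR_\lambda$ has norm at most $1/2$ on $L_p(U)$. So $1+\mathcal BR_\lambda$ is invertible, and its inverse has norm at most $2$. On $\mathring W^{1,2}_p(U)$,
$$\mathcal L_0-\lambda+\mathcal B=(1+\mathcal BR_\lambda)(\mathcal L_0-\lambda).$$
Hence (1) has exactly one solution in $\mathring W^{1,2}_p(U)$, namely $u=R_\lambda(1+\mathcal BR_\lambda)^{-1}f$. By (3), it satisfies (2) with $N=2N_0$. $\square$

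## 5. Two remarks

**The parabolic Adams inequality.** Lemma 2 also gives [K1, Theorem 3.1]. For $\beta>0$ and $f\ge0$ let
$$P_\beta f(t,x)=\int_0^\infty\!\!\int_{\mathbb R^d}s^{(\beta-n)/2}e^{-|y|^2/s}f(t+s,x+y)\,dy\,ds .$$
The kernel is at most $N\max(\sqrt s,|y|)^{\beta-n}$, so
$$P_\beta f(z)\le N\sum_{j\in\mathbb Z}2^{-j\beta}(f)_{C_{2^{-j}}(z)}.$$
Suppose that $(w^q)_C^{1/q}\le Kr^{-\beta}$ for all $r>0$ and all cylinders $C$ of radius $r$. Apply Lemma 2 with $m=q$, $\alpha=\beta$, $\rho=2^l$, and let the integer $l$ tend to infinity. Monotone convergence gives $\|wP_\beta f\|_p\le NK\|f\|_p$.

**The radius in (A).** In [K1, Assumption 2.1] the quantity $a^\sharp_{x,\rho_a}$ is printed with a supremum over radii at most $\rho_0$. We have read this as $\rho_a$, as the notation indicates. The literal reading is also covered: take $\rho_a=\rho_0$ and observe that $N_0$, and hence $\check b$ and $\check c$, can be chosen independently of $\rho_a$.

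Indeed, the constants in [DK] depend on $\Omega$ only through a bound on the $C^{1,1}$ norm of its boundary. With $\kappa=\min(\rho_a,1)$, the dilation $(t,x)\mapsto(t/\kappa^2,x/\kappa)$ preserves such a bound and gives (A) with radius $1$. It turns (3) into the same inequality with $\kappa^2\lambda$ in place of $\lambda$. So only $\lambda_0$ needs to depend on $\rho_a$.

## References

[A] D. R. Adams, *Weighted nonlinear potential theory*, Trans. Amer. Math. Soc. 297 (1986), 73–94.

[CF] F. Chiarenza and M. Frasca, *A remark on a paper by C. Fefferman*, Proc. Amer. Math. Soc. 108 (1990), 407–409.

[DK] H. Dong and D. Kim, *On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients*, Arch. Ration. Mech. Anal. 199 (2011), 889–941. The results used are Theorems 2.3 and 2.11 in arXiv:1003.0969.

[F] C. Fefferman, *The uncertainty principle*, Bull. Amer. Math. Soc. (N.S.) 9 (1983), 129–206.

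[G] A. M. Garsia, *Martingale Inequalities: Seminar Notes on Recent Progress*, Benjamin, 1973.

[H] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.

[HKST] N. Hatano, R. Kawasumi, H. Saito and H. Tanaka, *The Adams trace theorem for product Morrey spaces*, arXiv:2604.17432.

[K1] N. V. Krylov, *On parabolic equations in Sobolev spaces with lower-order coefficients from Morrey spaces*, arXiv:2311.03238.

[K2] N. V. Krylov, *On parabolic Adams's, the Chiarenza–Frasca theorems, and some other results related to parabolic Morrey spaces*, Math. Eng. 5 (2023), no. 2, Paper No. 038.

[K3] N. V. Krylov, *Two results related to elliptic and parabolic equations. Case of Morrey spaces*, arXiv:2412.17148.

[P] C. Pérez, *Sharp $L^p$-weighted Sobolev inequalities*, Ann. Inst. Fourier 45 (1995), 809–824.

[S1] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

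[S2] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[SW] E. Sawyer and R. L. Wheeden, *Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces*, Amer. J. Math. 114 (1992), 813–874.
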